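\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,paralist}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nx}{\mathsf{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Quantitative Omega-regular Control:\\ Polynomial Time with Gaussian Noise,\\ Uncomputable with Bounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Complexity of Quantitative Omega-regular Control}
\institute{}
\maketitle

\begin{abstract}
We study the complexity of quantitative $\omega$-regular control for piecewise-polynomial stochastic systems. Suppose that the noise has a nondegenerate Gaussian component and that the dynamics contract far from the origin. Then, in every fixed dimension, we compute $k$ bits of the optimal probability, a $2^{-k}$-optimal controller, and supermartingale certificates for both bounds, in time polynomial in $k$, the input size, and a scale parameter. The previous methods with error guarantees that we know of take time exponential in $k$. Our algorithm combines a polynomial template whose synthesis problem is convex with a polynomial-time method for integrating semialgebraic functions to high precision. With bounded noise, no algorithm exists. For one fixed stable linear system, and uniform noise of any amplitude in $(0,1]$, it is $\Pi^0_2$-hard to tell optimal probability $0$ from optimal probability $1$. Hence no algorithmically checkable class of certificates is complete, either for lower or for upper bounds.

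\keywords{Supermartingales \and Stochastic control \and Computational complexity}
\end{abstract}

\section{Introduction}

A controller for a stochastic system can rarely guarantee its specification outright, so the natural goal is to maximize the probability that the specification holds. For continuous state spaces and $\omega$-regular specifications, two families of methods address this problem. Abstraction-based methods replace the system by a finite model on a grid~\cite{TMKA17,DHC22,MMSS24}. Certificate-based methods search for a function whose expected one-step change proves the desired bound~\cite{CS13,AGR25,HMSZ25}.

Henzinger, Mallik, Sadeghi, and \v{Z}ikeli\'c~\cite{HMSZ25} introduced supermartingale certificates for quantitative $\omega$-regular control, with a template-based synthesis algorithm for piecewise-polynomial systems. Their algorithm solves nonconvex constraints and may fail on a true claim, and they name completeness and the cost of constraint solving as open problems. Later work has produced complete proof rules in several settings~\cite{AGIR26,KU26,KMMS26}. These results show that a suitable function of the state exists, but not that it can be written down, checked, or found. Grid methods do have error bounds under suitable assumptions. Their cost, however, is a power of the inverse error, and thus exponential in the number of correct digits.

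In this work, we ask whether the control problem has a complete algorithm, and how fast such an algorithm can be. The answer depends on the noise.

With Gaussian noise, the problem is solvable in \emph{polynomial time in the number of digits}. This holds in every fixed dimension for the piecewise-polynomial systems above, with an added Gaussian term, provided that they contract far from the origin. The state space is unbounded, the input set may be a continuum, and the guarantee is relative to all history-dependent controllers. The obstacle to such a result is that optimal value functions have jumps and kinks at locations that are not known in advance. We apply the template to the mean of the next state, where the value is smooth, and we show how to integrate the remaining nonsmooth functions to exponential accuracy.

With bounded noise, the optimal probability \emph{cannot be approximated at all}, even for a stable linear system with box constraints. Noise is often expected to destroy the precision on which undecidability proofs rely~\cite{Fra99,AB01,MO98}. We show that a specification can make the controller restore that precision, whatever the amplitude of the noise.

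Our contributions are the following.
\begin{compactenum}
\item {\bf Theory: Certificates of polynomial size.} We give a template in which one coefficient vector determines a controller, a certificate for its satisfaction probability, and a certificate that no controller does much better (Theorem~\ref{thm:sound}).
\item {\bf Automation: Polynomial-time synthesis.} We find this vector in polynomial time (Theorem~\ref{thm:main}). Along the way we prove that, in fixed dimension, bounded semialgebraic functions can be integrated in time polynomial jointly in their description and the number of digits (Theorem~\ref{thm:int}).
\item {\bf Limits: Bounded noise.} We prove that every sound method with checkable proofs misses even the difference between probabilities $0$ and $1$ (Theorem~\ref{thm:hard} and Corollary~\ref{cor:hard}).
\end{compactenum}

\section{Preliminaries}

We use basic martingale theory as in~\cite{Wil91}. The Euclidean norm and its operator norm are written $\|\cdot\|$. Inequalities between vectors are entrywise.

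\subsection{Stochastic Systems and the Control Problem}

\para{Systems.} We consider systems on $\RR^n$ of the form
\[ x_{t+1}=f(x_t,u_t,w_t)+Sg_t . \]
The input $u_t$ ranges over a nonempty compact semialgebraic set $U\subseteq\RR^m$. The disturbances $w_t$ have a common distribution $d$ on a bounded set $W\subseteq\RR^p$, the $g_t$ are standard Gaussian vectors, and all of these are independent. The map $f$ is \emph{piecewise polynomial}: $\RR^n$ is partitioned into finitely many semialgebraic pieces, and for $x$ in each piece, $f$ is a polynomial in $(x,u,w)$. The system is \emph{Gaussian} if the rational matrix $S$ is invertible, and has \emph{bounded noise} if $S=0$. A \emph{controller} $\pi$ is a Borel map from histories $x_0\dots x_t$ to $U$.

\para{Specifications.} Atomic propositions are polynomial inequalities in $x$. An $\omega$-regular specification $\varphi$ is given by a deterministic parity automaton with state set $Q$ and initial state $q_{\mathsf{init}}$. We write $\delta(q,x)$ for the successor of $q$ on the label of $x$, and put $X_{q,q'}=\{x\mid\delta(q,x)=q'\}$. A path induces the run $q_0=\delta(q_{\mathsf{init}},x_0)$, $q_{t+1}=\delta(q_t,x_{t+1})$. It satisfies $\varphi$ if the largest priority seen infinitely often is even. For a function $V$ on $\RR^n\times Q$, the one-step expectation under input $u$ is
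\[ \Nx_uV(x,q)=\EE\big[V(x',\delta(q,x'))\big],\qquad x'=f(x,u,w)+Sg . \]

\para{Encoding.} Polynomials have rational coefficients in binary and are written densely. The set $U$, the pieces of $f$, and the sets $X_{q,q'}$ are given as Boolean combinations of polynomial inequalities. For our algorithm we assume that the moments of $d$ up to order $j$ are rational, and computable in time polynomial in $j$ and the input size. The uniform distribution on a rational box is an example.

\para{Problem statement.} Let $\val(x_0)=\sup_\pi\PP^\pi_{x_0}[\varphi]$. Given $k$, the \emph{control problem} asks for $\val(x_0)$ up to an error of $2^{-k}$, and for a controller that attains it up to the same error. The \emph{verification problem} for a piecewise-polynomial feedback law is a special case: substitute the law into $f$ and let $U$ be a point.

\begin{definition}[Scale]
An integer $R\geq2$ is a \emph{scale} of a Gaussian system and an automaton if
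\begin{compactenum}[(G1)]
\item $\|S\|\leq R$ and $\|S^{-1}\|\leq R$;
\item $\|f(x,u,w)\|\leq\max\{R,(1-1/R)\|x\|\}$ for all $x\in\RR^n$, $u\in U$, $w\in W$;
\item every set $X_{q,q'}$ of positive volume meets the ball $\|x\|\leq R$ in positive volume.
\end{compactenum}
\end{definition}

Conditions (G1) and (G3) hold for all large $R$. So does (G2), provided that $\|f(x,u,w)\|\leq\rho\|x\|+\mathrm{const}$ for some $\rho<1$. This covers bounded dynamics and, after a change of coordinates, all Schur-stable linear systems. It also covers arbitrary dynamics when the specification is decided on leaving a bounded set, since $f$ may then be set to zero outside that set.

\begin{example}[Running example]\label{ex:run}
Let $x'=\frac9{10}x+u+w+\frac12g$, with $U=[-1,1]$ and $w$ uniform on $[-2,1]$. The specification is to reach $x\leq-5$ before $x>5$, and to visit $x\geq0$ infinitely often. The automaton has a waiting state, a rejecting sink, and two states that track the sign of $x$ after the target has been reached. A scale is $R=60$.
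\end{example}

\subsection{Tools}

We use three published results.
\begin{compactenum}[(F1)]
\item For a fixed number of variables, the following take polynomial time in the bit model~\cite{Col75,BPR06}: quantifier elimination over the reals; computing a cylindrical decomposition adapted to given semialgebraic sets, with a quantifier-free formula for each cell; and computing products, greatest common divisors, and resultants.
\item Given $\gamma>0$ and an oracle that evaluates a convex function $h\colon\RR^N\to\RR$ to any requested precision, one can find a rational $v$ with $h(v)\leq\min_{[0,1]^N}h+\gamma$. The time is polynomial in $N$, $\log(1/\gamma)$, and the length of the oracle's answers. This is~\cite[Theorem~4.3.13]{GLS93} for the cube $[-1,2]^N$.
\item There is an absolute constant $C_0$ with the following property. If a holomorphic function on a disc omits the values $2$ and $-2$ and has modulus at most $1$ at the center, then its modulus is at most $C_0$ on the concentric disc of half the radius. This is Schottky's theorem~\cite[Chapter~XII]{Con78}.
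\end{compactenum}
By (F1), a bounded semialgebraic set of positive volume in fixed dimension contains a cube of side $2^{-\mathrm{poly}}$. Indeed, the supremum of the side lengths that fit is a positive root of an integer polynomial of polynomial size.

\section{Supermartingale Certificates for Gaussian Systems}\label{sec:cert}

In this section and the next, we fix a Gaussian system, an automaton, and a scale $R$. The dimensions $n,m,p$ are constants. ``Polynomial'' means polynomial in the input size, in $R$, and in the parameters $L$ and $k$ where they occur.

\subsection{Intuitive Overview}

As in~\cite{HMSZ25}, the proof of a probability bound has a liveness part and a safety part. Under Gaussian noise the liveness part needs no search. An explicit ranking function shows that the automaton settles in a bottom component of a finite graph, and that this component decides the specification.

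The safety part must locate the optimal probability of reaching a bad component. As a function of the current state, this probability is not smooth. As a function of the point $z=f(x,u,w)$ to which the Gaussian term is added, it is a convolution with a Gaussian, which polynomials approximate exponentially well. We therefore use a polynomial in $z$. We choose its basis so that all weights are nonnegative, which keeps the resulting finite-dimensional Bellman operator monotone and concave. The ranking function then absorbs the approximation errors and yields exact supermartingales.

\subsection{The Liveness Certificate}

Form a graph on $Q$ with an edge $q\to q'$ whenever $X_{q,q'}$ has positive volume. Given the past, $x_{t+1}$ has a density, so the run $q_0,q_1,\dots$ almost surely follows edges. Let $Q_+$ be the union of the bottom strongly connected components whose largest priority is even. Let $Q_-$ be the union of the other bottom components, and let $Q_?$ contain the remaining states.

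Put $\Lambda(x)=e^{\|x\|}$ and
\[ \kappa=nR^2,\qquad R_1=R(\kappa+1),\qquad C=3^{R_1+\kappa},\qquad B=\{x\mid\|x\|\leq R_1\}. \]
We have $\EE e^{\|Sg\|}\leq(2e^{R^2/2})^n\leq e^\kappa$. By (G2), $\|f(x,u,w)\|$ is at most $R_1$ for $x\in B$, and at most $\|x\|-\kappa-1$ for $x\notin B$. Hence, for every input $u$,
\begin{equation}\label{eq:drift}
\Nx_u\Lambda\leq C\ \text{ on }B,\qquad \Nx_u\Lambda\leq\Lambda/e\ \text{ outside }B .
\end{equation}
The density of $z+Sg$ is
\[ \NN(z,y)=c_S\exp\big(-\tfrac12\|S^{-1}(y-z)\|^2\big),\qquad c_S=(2\pi)^{-n/2}/|\det S| . \]
For $y,z\in B$ it is at least $(2\pi)^{-n/2}R^{-n}e^{-2R^2R_1^2}$. By (G3) and (F1), we can thus compute a power of two $\eta\leq1$, of polynomial bit length, with the following property. For every $x\in B$, every input, and every edge $q\to q'$, the next state lies in $X_{q,q'}\cap B$ with probability at least $\eta$.

\begin{lemma}\label{lem:live}
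For $F\subseteq Q$, let $j(q)$ be the graph distance from $q$ to $F$, with $j(q)=|Q|$ if $F$ is unreachable. Put $\beta_j=2C(2/\eta)^{|Q|-j}$ and
\[ T_F(x,q)=2\Lambda(x)+\beta_0-\beta_{j(q)}\mathbf 1_B(x)>0 . \]
If $0<j(q)<|Q|$, then $\Nx_uT_F(x,q)\leq T_F(x,q)-\Lambda(x)$ for all $x$ and $u$. Under every controller, almost surely, the run either enters $Q_+$ and satisfies $\varphi$, or enters $Q_-$ and violates $\varphi$.
\end{lemma}

\begin{proof}
For $x\notin B$, inequality~\eqref{eq:drift} gives $\Nx_uT_F\leq\Lambda+\beta_0=T_F-\Lambda$. For $x\in B$ and $j=j(q)$, the next state lies in $B$ and has distance $j-1$ with probability at least $\eta$. Therefore
\[ \Nx_uT_F\leq2C+\beta_0-\eta\beta_{j-1}=2C+\beta_0-2\beta_j\leq\beta_0-\beta_j\leq T_F-\Lambda . \]
Since $\Lambda\geq1$, a run confined to states that can reach $F$ does so in finite expected time, after any history. Taking $F=Q_+\cup Q_-$ shows that the run enters a bottom component. Taking for $F$ each single state of that component shows that the run visits all of its states infinitely often. \qed
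\end{proof}

From now on we write $T$ for $T_{Q_+\cup Q_-}$. Its inequality holds for all $q\in Q_?$.

\subsection{The Safety Certificates}

Fix an integer \emph{level} $L\geq R$ and let $K=[-L,L]^n$. By (G2), $\|f(x,u,w)\|\leq nL$ for all $x\in K$.

\begin{lemma}[Nonnegative expansion]\label{lem:kernel}
One can compute in polynomial time a finite family of pairs of rational polynomials $(\lambda_\alpha,\nu_\alpha)$, of degree $O(R^2L^2)$, such that each $\nu_\alpha$ is a probability density on $K$, and for all $y\in K$ and $\|z\|\leq nL$,
\[ \lambda_\alpha(z)\geq0,\qquad (1-2^{-L})\,\NN(z,y)\leq\sum_\alpha\lambda_\alpha(z)\nu_\alpha(y)\leq\NN(z,y). \]
In particular, $\sum_\alpha\lambda_\alpha(z)\leq1$.
\end{lemma}

\begin{proof}
Let $\tilde y=S^{-1}y$ and $\tilde z=S^{-1}z$. Both have norm at most $J=nRL$. With $M=(n+1)J^2$,
\begin{align*}
M-\tfrac12\|\tilde y-\tilde z\|^2={}&\sum_{i=1}^n\Big(\tfrac12(J+\tilde z_i)(J+\tilde y_i)+\tfrac12(J-\tilde z_i)(J-\tilde y_i)\Big)\\
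&+\tfrac12(J^2-\|\tilde y\|^2)+\tfrac12(J^2-\|\tilde z\|^2).
\end{align*}
The right side is a scalar product $a(z)\cdot b(y)$ of two vectors of $2n+2$ nonzero polynomials. These have degree at most two and are nonnegative on the stated ranges. Thus $\NN=c_Se^{-M}e^{a\cdot b}$ with $0\leq a\cdot b\leq M$.

Let $D=6M$. On $[0,M]$, the Taylor polynomial of degree $D$ underestimates the exponential, with relative error at most $M^{D+1}/(D+1)!\leq2^{-D-1}$. Compute a rational $c$ that underestimates $c_Se^{-M}$ with relative error at most $2^{-D-1}$. For multi-indices $\alpha\in\mathbb N^{2n+2}$ with $|\alpha|\leq D$, put
\[ Z_\alpha=\int_Kb(y)^\alpha\,dy>0,\qquad \nu_\alpha=b^\alpha/Z_\alpha,\qquad \lambda_\alpha=c\,Z_\alpha\,a^\alpha/\alpha! . \]
Then $\sum_\alpha\lambda_\alpha\nu_\alpha=c\sum_{j\leq D}(a\cdot b)^j/j!$, and the bounds follow because $D\geq L$. There are polynomially many $\alpha$, and all coefficients are rationals of polynomial length. Integrating the upper bound over $K$ gives the last claim. \qed
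\end{proof}

\para{The template.} Let $I$ be the set of pairs $(q,\alpha)$ with $q\in Q_?$. A vector $v\in\RR^I$ determines polynomials $G^v_q=\sum_\alpha v_{q,\alpha}\lambda_\alpha$ and the function
\[ V^v(x,q)=\begin{cases}
1&\text{if }q\in Q_-,\\
\min_{u\in U}\EE_w\,G^v_q(f(x,u,w))&\text{if }q\in Q_?\text{ and }x\in K,\\
0&\text{otherwise.}
\end{cases} \]
This is our estimate of the least probability of violating $\varphi$. The controller $\pi^v(x,q)$ plays the lexicographically least minimizer in the second case, and the lexicographically least point of $U$ otherwise. Its only memory is the automaton state. Both $V^v$ and $\pi^v$ are semialgebraic. Finally, define $\Phi\colon\RR^I\to\RR^I$ by
\[ \Phi(v)_{q,\alpha}=\int_K\nu_\alpha(y)\,V^v(y,\delta(q,y))\,dy . \]

\begin{definition}[Certificates]\label{def:cert}
A \emph{certificate of level $L$} is a rational vector $v\in[0,1]^I$ with $\|\Phi(v)-v\|_\infty\leq2^{-L}$.
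\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
Let $v$ be a certificate of level $L$, and let $\theta=(C+2)2^{-L}$. Until the run leaves $Q_?$, the function $V^v+\theta T$ is a nonnegative supermartingale under $\pi^v$, and $1-V^v+\theta T$ is a nonnegative supermartingale under every controller. For every $x_0$,
\[ (1-V^v-\theta T)(x_0,q_0)\ \leq\ \PP^{\pi^v}_{x_0}[\varphi]\ \leq\ \val(x_0)\ \leq\ (1-V^v+\theta T)(x_0,q_0). \]
\end{theorem}

\begin{proof}
Write $V=V^v$. By Lemma~\ref{lem:kernel}, $0\leq V\leq1$. Fix $q\in Q_?$. We claim that
\begin{equation}\label{eq:two}
\Nx_uV\geq V-\theta\Lambda\ \text{ for all }u,\qquad \Nx_uV\leq V+\theta\Lambda\ \text{ for }u=\pi^v(x,q).
\end{equation}
If $x\notin K$, both hold because $V(x,q)=0$ and $\theta\Lambda(x)\geq1$.

Let $x\in K$. In the integral that defines $\Nx_uV(x,q)$, restrict the next state to $K$ and replace $\NN$ by its expansion. The result is $\EE_wG^{\Phi(v)}_q(f(x,u,w))$. By Lemma~\ref{lem:kernel} and~\eqref{eq:drift}, this replacement decreases the integral by an amount between $0$ and
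\[ 2^{-L}+\PP[x'\notin K]\leq2^{-L}+e^{-L}\,\Nx_u\Lambda(x)\leq(C+1)2^{-L}\Lambda(x). \]
Moreover, $G_q^{\Phi(v)}$ differs from $G_q^v$ by at most $2^{-L}$ on the range of $f$. Finally, $\EE_wG^v_q(f(x,u,w))$ is at least $V(x,q)$, with equality for $u=\pi^v(x,q)$. This proves~\eqref{eq:two}.

Combining~\eqref{eq:two} with $\Nx_uT\leq T-\Lambda$ gives the two supermartingale properties. The first function is at least $1$ on $Q_-$, and the second is at least $1$ on $Q_+$. By optional stopping, their initial values bound the probability of entering $Q_-$ under $\pi^v$, and of entering $Q_+$ under any controller, respectively. Lemma~\ref{lem:live} completes the proof. \qed
\end{proof}

\begin{example}
In Example~\ref{ex:run}, $Q_?$ contains only the waiting state. A certificate describes one univariate polynomial $G$. While waiting, the controller picks $u\in[-1,1]$ to minimize the average of $G$ over the interval $\frac9{10}x+u+[-2,1]$.
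\end{example}

\section{Polynomial-Time Template-Based Synthesis}\label{sec:algo}

\para{Input.} A Gaussian system, an automaton, a scale $R$, and a precision $k$.

\para{Output.} A certificate $v$, with quantifier-free formulas for $V^v$ and $\pi^v$.

\para{Algorithm outline.} Step~1 chooses the level. Step~2 provides a routine that evaluates $\Phi$ to any precision. Step~3 uses this routine to find an approximate fixed point of $\Phi$ by convex minimization.

\para{Step 1: Setting up the template.} For $\|x_0\|\leq R$ we have $T(x_0,q_0)\leq T_0:=2\cdot3^R+\beta_0$. This number has polynomial bit length and does not depend on $L$. Choose the least $L\geq R$ with
\begin{equation}\label{eq:level}
(C+2)\,2^{-L}\,T_0\leq2^{-k-1},
\end{equation}
and compute the polynomials of Lemma~\ref{lem:kernel}. Both $L$ and $|I|$ are polynomial.

\para{Step 2: Evaluating the constraints.} The integrands in $\Phi$ are not smooth, and their degree grows with $k$. We therefore need an integration method that is polynomial in the integrand and in the precision at the same time. We begin with one variable. Let $\mathcal H$ be the class of holomorphic functions on the strip $0<\operatorname{Re}\tau<1$ that omit $\pm2$ and map the interval $(0,1)$ into $[-1,1]$.

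\begin{lemma}\label{lem:quad}
Given $k$, one can compute in polynomial time rational nodes $\tau_j\in(0,1)$ and rational weights $c_j$ such that $|\int_0^1F-\sum_jc_jF(\tau_j)|\leq2^{-k}$ for all $F\in\mathcal H$.
\end{lemma}

\begin{proof}
Take the intervals $[\frac12(\frac45)^{i+1},\frac12(\frac45)^i]$ for $0\leq i<N$, and their mirror images about $\frac12$. They cover $(0,1)$ except for a set of length $(\frac45)^N$. If such an interval has length $\ell$, each of its points is the center of a disc of radius $4\ell$ inside the strip. By (F3) and Cauchy's estimate, $|F^{(N)}|/N!\leq C_0(2\ell)^{-N}$ on the interval. Polynomial interpolation at $N$ equally spaced nodes therefore has error at most $C_02^{-N}$ there. Integrate the interpolants exactly. This gives a rule with rational nodes and weights of polynomial length, and with error at most $C_02^{-N}+(\frac45)^N$. Some $N=O(k)$ suffices. \qed
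\end{proof}

\begin{theorem}[Integration]\label{thm:int}
Fix $n$. Given $k$ and a quantifier-free formula for the graph of a function $\psi\colon[0,1]^n\to[-1,1]$, one can compute $\int\psi$ up to an error of $2^{-k}$, in time polynomial in $k$ and the size of the formula.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ the formula defines one real number, which we locate by bisection. For $n\geq1$, write the argument of $\psi$ as $(y,t)\in\RR^{n-1}\times\RR$ and its value as $z$.

\emph{An equation for the graph.} Let $P_1,\dots,P_r$ be the nonzero polynomials in the formula. At each point of the graph some $P_i$ vanishes, since otherwise the formula would hold on a neighborhood of that point. Let $P$ be the squarefree part of $\prod_iP_i$, with the factors $z-2$ and $z+2$ removed if they occur. Then $P$ vanishes on the graph, so it has positive degree in $z$. The polynomial
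\[ \Delta(y,t)=\operatorname{Res}_z(P,\partial_zP)\cdot P(y,t,2)\cdot P(y,t,-2) \]
is nonzero. Wherever $\Delta(y,t)\neq0$, also for complex $t$, the polynomial $P(y,t,\cdot)$ has full degree and simple roots, none of which is $\pm2$.

\emph{Cells.} Let $E$ be the set of real points $(y,t)$ such that $t$ is the real part of a complex zero of $\Delta(y,\cdot)$. This set is defined with one existential quantifier. It has volume zero, because its fiber over almost every $y$ is finite. Compute a cylindrical decomposition adapted to $E$ and $[0,1]^n$. Up to a null set, the cube is the union of polynomially many open cells
\[ \{(y,t)\mid y\in Y,\ \xi(y)<t<\xi'(y)\}, \]
and each of them is disjoint from $E$.

\emph{Analytic continuation.} Fix such a cell and a point $y\in Y$. The polynomial $\Delta(y,\cdot)$ has no zero in the strip $\xi(y)<\operatorname{Re}t<\xi'(y)$. The strip is simply connected, so the roots of $P(y,t,\cdot)$ form holomorphic functions on it. They are distinct at every point and omit $\pm2$. Let $z(t)$ be the one that equals $\psi(y,t_0)$ at some real point $t_0$ of the strip. It is real for real $t$, because $\overline{z(\bar t)}$ is a root function with the same value at $t_0$.

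For each real $t$ in the strip, exactly one irreducible factor of $P$ vanishes at $(y,t,z(t))$, as the root is simple. The zero sets of the factors thus partition the interval $(\xi(y),\xi'(y))$ into finitely many closed sets, and one of them must be the whole interval. It follows that every $P_i$ has constant sign along the curve $(y,t,z(t))$. The formula holds at $t_0$, and hence along the whole curve. So $\psi(y,t)=z(t)$ on the interval, and $\tau\mapsto\psi\big(y,\xi(y)+\tau(\xi'(y)-\xi(y))\big)$ extends to a member of $\mathcal H$.

\emph{Recursion.} Take the rule of Lemma~\ref{lem:quad} with error $2^{-k-1}$. It does not depend on $y$. For each open cell and each node, define
\[ \psi_j(y)=(\xi'(y)-\xi(y))\cdot\psi\big(y,\xi(y)+\tau_j(\xi'(y)-\xi(y))\big)\quad\text{for }y\in Y, \]
and $\psi_j(y)=0$ elsewhere on $[0,1]^{n-1}$. Then $\sum_jc_j\int\psi_j$ differs from the integral of $\psi$ over the cell by at most $2^{-k-1}$ times the volume of the cell. The sum of these errors over all cells is at most $2^{-k-1}$.

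The values $\xi(y)$ and $\xi'(y)$ are the infimum and supremum of a fiber of the cell. So each $\psi_j$ is defined with a bounded number of variables, and (F1) gives a quantifier-free formula for it in polynomial time. Also $|\psi_j|\leq1$. We integrate each $\psi_j$ \emph{separately} by induction. Polynomially many digits suffice to keep the weighted sum of the further errors below $2^{-k-1}$. The recursion has constant depth, so the total time is polynomial. \qed
\end{proof}

Now let $v$ be rational. On each piece of $f$, the expression $\EE_wG^v_q(f(x,u,w))$ is a polynomial in $(x,u)$, which we compute from the moments of $d$. By (F1) we obtain quantifier-free formulas for $V^v$, for $\pi^v$, and for the integrands of $\Phi(v)$. The integrands are bounded by a computable number of polynomial bit length. After rescaling, Theorem~\ref{thm:int} evaluates $\Phi(v)$ in time polynomial also in the length of $v$ and the requested number of digits.

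\para{Step 3: Solving the constraints.} By Lemma~\ref{lem:kernel}, $\Phi$ is monotone, is nonexpansive in the maximum norm, and maps $[0,1]^I$ into itself. It therefore has a fixed point $v^*\in[0,1]^I$. Each coordinate of $\Phi$ is concave, since it is an average of minima of affine functions. Iterating $\Phi$ may take exponentially many steps, so we use concavity instead. Let $H=2\cdot3^{nL}+\beta_0+1$, so that $T+1\leq H$ on $K\times Q$.

\begin{lemma}\label{lem:comp}
If $v\leq\Phi(v)+\rho$ for some $\rho\geq0$, then $v\leq v^*+\rho H$.
\end{lemma}

\begin{proof}
Define $\mathbf t\in[1,H]^I$ by $\mathbf t_{q,\alpha}=1+\int_K\nu_\alpha(y)T(y,\delta(q,y))\,dy$. For $x\in K$, $q\in Q_?$ and $u\in U$, Lemmas~\ref{lem:kernel} and~\ref{lem:live} give
\[ \EE_wG^{\mathbf t}_q(f(x,u,w))\leq1+\Nx_uT(x,q)\leq T(x,q). \]
Let $\gamma\geq0$ be least with $v\leq v^*+\gamma\mathbf t$. Then $V^v\leq V^{v^*}+\gamma T$ on $K\times Q$, and hence $\Phi(v)\leq v^*+\gamma(\mathbf t-1)$. Thus $v\leq v^*+\gamma\mathbf t+\rho-\gamma$. By minimality, $\gamma\leq\rho$. \qed
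\end{proof}

If $I$ is empty there is nothing to solve. Otherwise, the algorithm applies (F2) with $\gamma=2^{-L-3}$ to the convex function
\[ h(v)=-\sum_{i\in I}v_i+2|I|H\rho(v),\qquad \rho(v)=\max\Big\{0,\ \max_{i\in I}\big(v_i-\Phi(v)_i\big)\Big\}. \]
It clips the coordinates of the result to $[0,1]$ and returns this vector.

\begin{theorem}[Polynomial-time control]\label{thm:main}
Fix $n,m,p$. Given a Gaussian system, a deterministic parity automaton, a scale $R$, and a precision $k$, the algorithm runs in time polynomial in the input size, $R$, and $k$. It returns a certificate $v$ such that, for all $\|x_0\|\leq R$,
\[ \big|\val(x_0)-\big(1-V^v(x_0,q_0)\big)\big|\leq2^{-k-1}\qquad\text{and}\qquad\PP^{\pi^v}_{x_0}[\varphi]\geq\val(x_0)-2^{-k}. \]
The certificate can be checked in polynomial time.
\end{theorem}

\begin{proof}
Step~2 supplies the oracle for (F2), so the running time is polynomial. Let $v$ be the vector before clipping, and let $\rho=\rho(v)$. Since $h(v)\leq h(v^*)+\gamma$,
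\[ \sum_i(v^*_i-v_i)+2|I|H\rho\leq\gamma . \]
By Lemma~\ref{lem:comp}, the sum is at least $-|I|H\rho$. Hence $H\rho\leq\gamma/|I|$, and so $v_i-v_i^*\leq\gamma/|I|$ for all $i$. The sum is also at most $\gamma$, which now gives $v^*_i-v_i\leq2\gamma$ for all $i$. Thus $\|v-v^*\|_\infty\leq2\gamma$, and clipping preserves this bound. As $\Phi$ is nonexpansive, the returned vector satisfies $\|\Phi(v)-v\|_\infty\leq4\gamma=2^{-L-1}$. It is therefore a certificate, and both inequalities follow from Theorem~\ref{thm:sound} and~\eqref{eq:level}.

A checker repeats Step~1, tests that $v\in[0,1]^I$, and evaluates $\Phi(v)$ up to $2^{-L-2}$. It accepts if the computed residual is at most $3\cdot2^{-L-2}$. It accepts only certificates, and it accepts the one returned. \qed
\end{proof}

By (F1) and bisection, we can then compute $\val(x_0)$ up to $2^{-k}$ at any rational $x_0$ with $\|x_0\|\leq R$. The same applies to the infimum of $\val$ over a semialgebraic set of such states, which is the quantity considered in~\cite{HMSZ25}.

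\begin{remark}[On the dimension]
If $n$ is part of the input, the problem is $\#$P-hard. Take $f=0$, the identity matrix for $S$, and $R=2$. Let the automaton accept if the coordinate signs of the state at time $1$ satisfy a given Boolean formula. The value is $2^{-n}$ times the number of satisfying assignments, and precision $k=n+2$ reveals this number.
\end{remark}

\section{Uncomputability under Bounded Noise}\label{sec:hard}

Call a distribution $\mu$ on $[-1,1]$ \emph{admissible} if $\mu((0,a))>0$ for all $a>0$. The uniform distribution on $[-a,a]$ is admissible for every $a\in(0,1]$. The system $\mathcal S_\mu$ has nine state variables, inputs $(u,u_1,u_2)\in[-2,2]^3$, and initial state $0$. Its dynamics are, for $i=1,2$,
\[ r_i'=u_i+w,\qquad (p_i^\pm)'=\pm\tfrac12r_i+u+w,\qquad s'=\tfrac18s+u+w,\qquad y'=u+w,\qquad z'=w, \]
where each of the nine occurrences of $w$ is an independent sample from $\mu$. The system is linear, its state matrix has norm $1/\sqrt2$, and its state stays in $[-5,5]^9$. In particular, it satisfies (G2) for large $R$.

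\begin{theorem}[Uncomputability]\label{thm:hard}
There is a fixed finite set of linear predicates such that, for every admissible $\mu$, the following problem is $\Pi^0_2$-hard. Given a deterministic B\"uchi automaton over these predicates whose value in $\mathcal S_\mu$ is promised to be $0$ or $1$, decide whether the value is $1$. One reduction works for all admissible $\mu$.
\end{theorem}

\para{Intuitive overview.} The registers $r_i$ encode counters $k_i$ as $2^{-k_i}$. The automaton will punish $y>0$, which forces the controller to make all errors $u+w$ nonpositive. The copies $p_i^+$ and $p_i^-$ then bound the previous value of $r_i$ from both sides, and the tolerance $s$ shrinks geometrically. A sequence of states that respects this tolerance is a faithful computation. Such a sequence is very unlikely, but the controller can retry at no cost.

\para{Counter machines.} We use nondeterministic machines with two counters, both initially zero. An instruction leads from one location to another. It increments a counter, decrements a positive counter, or asserts that a counter is zero. The initial and final locations differ, and no instruction leaves the final one. We require that
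\begin{compactenum}[(N1)]
\item instructions leaving the same location apply different operations to the same counter;
\item an instruction entering the final location is the only one leaving its source.
\end{compactenum}
A machine is \emph{unbounded} if its halting runs end with arbitrarily large values of the first counter.

Unboundedness is $\Pi^0_2$-hard. Indeed, it is $\Pi^0_2$-complete whether a recursively enumerable set is infinite~\cite{Rog67}. Consider a program that enumerates the set, counts the elements found, and may stop after each new element. Minsky's simulation~\cite{Min67} stores all data of this program in the first counter as a product of prime powers, with the second counter zero between simulated steps. The choice to stop can thus be made by offering both an increment and a zero assertion on the second counter. Undoing the increment and padding with zero assertions gives (N1) and (N2). The machine is unbounded exactly when the set is infinite.

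\para{The automaton.} Give each instruction multipliers $a_1,a_2$. We set $a_i=\frac12$ if it increments counter $i$, $a_i=2$ if it decrements counter $i$, and $a_i=1$ otherwise. The instruction \emph{passes} at a system state if
\[ |r_i-2a_ip_i^+|<s\quad\text{and}\quad|r_i+2a_ip_i^-|<s\qquad\text{for }i=1,2 . \]
In addition, a decrement of counter $i$ requires $r_i<\frac32$, and a zero assertion on counter $i$ requires $r_i>\frac34$.

The automaton states are the nonfinal locations, an initial state \emph{idle}, a rejecting sink \emph{fail}, and the only accepting state \emph{success}. On reading a system state, the automaton moves as follows.
\begin{compactitem}
\item From \emph{idle} or \emph{success}, it goes to the initial location if $|r_i-1|<s<\frac1{100}$ for $i=1,2$. This starts a \emph{test}. Otherwise it goes to \emph{idle}.
\item From a location, it goes to \emph{fail} if $y>0$. Otherwise it takes the first instruction from that location that passes, or goes to \emph{idle} if none does.
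\item If the instruction taken enters the final location, the test is \emph{completed}. The automaton then goes to \emph{fail} if $0<z<r_1$, and to \emph{success} otherwise.
\end{compactitem}
A step made from a location is \emph{honest} if $u+w\leq0$ for the five samples that enter $s$ and the $p_i^\pm$. We index the states of a test by $t=0,1,\dots$, starting with the state that begins it.

\begin{lemma}\label{lem:honest}
As long as all steps of a test are honest, at most one instruction passes at each step, and the instructions taken form a run of the machine. Its counter values $k_i(t)$ satisfy $|2^{k_i(t)}r_i(t)-1|<\frac1{50}$.
\end{lemma}

\begin{proof}
Honesty gives $s(t)<8^{-t}/100$ and $2p_i^+(t)\leq r_i(t-1)\leq-2p_i^-(t)$. If an instruction passes, then $a_ir_i(t-1)$ lies between two numbers that are within $s(t)$ of $r_i(t)$. Hence
\begin{equation}\label{eq:reg}
|r_i(t)-a_ir_i(t-1)|<s(t).
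\end{equation}
Let $k_i(t)\leq t$ be the net number of increments taken. By~\eqref{eq:reg}, the quantity $2^{k_i(t)}r_i(t)$ changes by less than $4^{-t}/100$ at step $t$. It starts within $\frac1{100}$ of $1$, so it stays within $\frac1{75}$ of $1$. Consequently $r_i(t)<\frac32$ implies $k_i(t)\geq0$, and $r_i(t)>\frac34$ implies $k_i(t)\leq0$. By induction, all decrements and zero assertions taken are legal.

Suppose that two instructions pass at step $t$. By (N1), their multipliers differ by at least $\frac12$ for some $i$. Then~\eqref{eq:reg} gives $r_i(t-1)<4s(t)<8^{-t}/25$. This contradicts $r_i(t-1)>\frac{49}{50}2^{-(t-1)}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
We show that the value is $1$ if the machine is unbounded, and $0$ otherwise.

\emph{The machine is not unbounded.} Let $k^*$ bound the first counter at the end of all halting runs, and fix any controller. Consider a step made from a location. Given the past, each of the five relevant samples has $u+w>0$ with the same probability as the event $y'>0$. That event leads to the sink, so it happens in at most one such step. Hence the expected number of dishonest steps is at most $5$.

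By Lemma~\ref{lem:honest}, a completed test whose steps are all honest ends with $r_1>2^{-k^*-1}$. Whether a given step completes such a test does not depend on the fresh sample $z$. So each such completion leads to the sink with probability at least $\mu((0,2^{-k^*-1}))>0$, and their expected number is finite. Almost surely only finitely many tests are completed, and the value is $0$.

\emph{The machine is unbounded.} Let $\bar w$ be the maximum of the support of $\mu$, and let $\varepsilon>0$. For each $j\geq1$, choose a halting run $\varrho_j$ whose final first counter $k_1$ satisfies $\mu((0,2^{1-k_1}))\leq\varepsilon2^{-j}$. The controller works on $\varrho_j$ until a test is completed, and then turns to $\varrho_{j+1}$. It plays as follows.
\begin{compactitem}
\item In \emph{idle} and \emph{success}, it plays $u=\frac3{400}-\frac s8-\bar w$ and $u_i=1-\bar w$.
\item If the current test has followed $\varrho_j$ so far, it plays $u=-\bar w$ and $u_i=2^{-k_i}-\bar w$, where the $k_i$ are the next counter values in $\varrho_j$.
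\item Otherwise it plays $u=-2$ and $u_i=0$. This makes $s$ negative and ends the test.
\end{compactitem}
All these inputs lie in $[-2,2]$. Almost surely, every step made from a location is honest and has $y'\leq0$. By (N2), a test can be completed only along $\varrho_j$.

Let $N$ be the length of $\varrho_j$, and let $\zeta=8^{-N}/2000$. Starting in \emph{idle} or \emph{success}, suppose that all samples of the next $N+1$ steps lie in $[\bar w-\zeta,\bar w]$. This has a positive probability that does not depend on the system state. In this event a test starts with $s(0)\geq\frac1{200}$, and for $t\leq N$,
\[ s(t)\geq8^{-t}/200-2\zeta\geq8\zeta,\qquad |r_i(t)-2^{-k_i(t)}|\leq\zeta . \]
The absolute values in the passing conditions of the intended instructions are at most $6\zeta$. So these instructions pass, and by Lemma~\ref{lem:honest} they are taken. Each test lasts at most $N+1$ steps, so the controller almost surely completes a test for $\varrho_j$. At that moment $r_1<2^{1-k_1}$, and the sink is entered with probability at most $\varepsilon2^{-j}$. Hence \emph{success} is visited infinitely often with probability at least $1-\varepsilon$. \qed
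\end{proof}

\begin{corollary}\label{cor:hard}
Fix an admissible $\mu$, and consider any sound proof system for $\mathcal S_\mu$ whose proofs are finite objects that an algorithm can check. Then there is a specification of value $1$ for which it cannot prove $\val>0$, and a specification of value $0$ for which it cannot prove $\val<1$.
\end{corollary}

\begin{proof}
Otherwise, enumerating proofs would show that the set of unbounded machines, or its complement, is recursively enumerable. Both contradict $\Pi^0_2$-hardness. \qed
\end{proof}

The corollary applies to polynomial, piecewise-polynomial, and neural certificates with an algorithmic checker, and to abstraction refinement.

\begin{remark}[On memory]
The controller above uses unbounded memory, but restricting to finite memory does not restore computability. Let every completed test lead to \emph{success}. If the machine has a halting run, the controller that repeats this one run has finite memory and wins almost surely. If it has none, every completed test contains a dishonest step, and the value is $0$.
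\end{remark}

\section{Related Work}

Supermartingale certificates for probabilistic programs go back to~\cite{CS13}. Quantitative $\omega$-regular certificates were proposed in~\cite{HMSZ25} and in~\cite{AGR25}, and our split into safety and liveness follows these works. The latter also notes that, on compact spaces, polynomial templates of growing degree give a converging procedure relative to a given almost-sure component. Complete rules are now known for countable Markov chains~\cite{AGIR26}, with distribution-valued certificates~\cite{KU26}, and for stochastic differential equations~\cite{KMMS26}. Converse theorems for reach-avoid barriers appear in~\cite{XO26}. Theorem~\ref{thm:main} adds a size bound and an efficient algorithm, including controller synthesis. Corollary~\ref{cor:hard} shows that existence theorems for control cannot be made effective under bounded noise.

Grid methods approximate infinite-horizon probabilities with explicit errors under ergodicity or contraction assumptions~\cite{TA14,TMKA17}. The reasoning behind Lemma~\ref{lem:live} is of the standard Lyapunov kind used there. For discounted problems with Lipschitz data given by an oracle, a cost that is a power of the inverse error is unavoidable~\cite{CT89}. We escape this bound by using the algebraic description of the system. Value functions on the state before the noise is applied are known as post-decision value functions~\cite{Pow11}, and linear programming over templates is classical~\cite{dFVR03}. Taylor expansions of the Gaussian kernel underlie the fast Gauss transform~\cite{GS91}. The closest complexity result is that of Braverman, Grigo, and Rojas~\cite{BGR12}, who use such expansions to compute invariant measures of noisy maps in time polynomial in the number of digits. They have no controller, and so do not face the kinks created by optimization.

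Lairez, Mezzarobba, and Safey El Din~\cite{LMS19} compute the volume of a fixed compact semialgebraic set in time essentially linear in the number of digits. We know of no earlier bound that is polynomial jointly in the description and the precision. The idea of controlling an algebraic function by making it omit values is taken from the complex cells of Binyamini and Novikov~\cite{BN19}.

Undecidability for noise-free piecewise-affine maps is classical~\cite{KCG94}, while several forms of noise or robustness are known to limit computational power~\cite{Fra99,AB01,MO98}. For stochastic systems, finite abstractions are complete when the specification holds robustly under perturbations of the model~\cite{ML23}. Refinement schemes for bounded noise~\cite{SKC17,DHC22,MMSS24} provide sound bounds, and the first of them treats linear systems with polytopic constraints. Theorem~\ref{thm:hard} shows that such bounds cannot converge in general, for any amplitude in $(0,1]$.

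\section{Discussions}

We have shown that quantitative $\omega$-regular control of piecewise-polynomial systems is solvable in polynomial time, with certificates, when the noise has a Gaussian component, the dynamics contract at infinity, and the dimension is fixed. With bounded noise it is uncomputable already for one stable linear system.

The positive result has limits. It takes a deterministic automaton as input, and it is polynomial in the scale $R$ rather than in $\log R$. The exponent of the running time grows rapidly with the dimension, and we have not implemented the algorithm. Gaussian noise also changes the meaning of a model: by Lemma~\ref{lem:live}, every edge of the automaton that remains available is eventually taken, so the Gaussian term is not a harmless approximation of bounded noise.

Three questions remain. The first is whether Theorem~\ref{thm:int} holds with an exponent polynomial in the dimension. The second is whether the convex algorithm extends to a polynomial-time one when an adversary also chooses disturbances, which destroys the concavity of $\Phi$. The third is the least dimension in which bounded noise leads to uncomputability, and in particular whether scalar systems such as the benchmarks of~\cite{HMSZ25} have a complete algorithm.

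\begin{thebibliography}{99}

\bibitem{AGIR26} Abate, A., Giacobbe, M., Ichtchenko, S., Roy, D.: Complete $\omega$-regular supermartingale certificates. In: LICS (2026). arXiv:2605.21134

\bibitem{AGR25} Abate, A., Giacobbe, M., Roy, D.: Quantitative supermartingale certificates. In: CAV (2025). arXiv:2504.05065

\bibitem{AB01} Asarin, E., Bouajjani, A.: Perturbed Turing machines and hybrid systems. In: LICS (2001)

\bibitem{KMMS26} Bahari Kordabad, A., Majumdar, R., Mamduhi, M.H., Soudjani, S.: Complete certificates for temporal specifications on stochastic differential equations. arXiv:2611.41713 (2026)

\bibitem{BPR06} Basu, S., Pollack, R., Roy, M.-F.: Algorithms in Real Algebraic Geometry, 2nd edn. Springer (2006)

\bibitem{BN19} Binyamini, G., Novikov, D.: Complex cellular structures. Ann. of Math. 190 (2019)

\bibitem{BGR12} Braverman, M., Grigo, A., Rojas, C.: Noise vs computational intractability in dynamics. In: ITCS (2012)

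\bibitem{CS13} Chakarov, A., Sankaranarayanan, S.: Probabilistic program analysis with martingales. In: CAV (2013)

\bibitem{CT89} Chow, C.-S., Tsitsiklis, J.N.: The complexity of dynamic programming. J. Complexity 5 (1989)

\bibitem{Col75} Collins, G.E.: Quantifier elimination for real closed fields by cylindrical algebraic decomposition. In: Automata Theory and Formal Languages, LNCS 33 (1975)

\bibitem{Con78} Conway, J.B.: Functions of One Complex Variable I, 2nd edn. Springer (1978)

\bibitem{DHC22} Dutreix, M., Huh, J., Coogan, S.: Abstraction-based synthesis for stochastic systems with omega-regular objectives. Nonlinear Anal. Hybrid Syst. 45 (2022)

\bibitem{dFVR03} de Farias, D.P., Van Roy, B.: The linear programming approach to approximate dynamic programming. Oper. Res. 51 (2003)

\bibitem{Fra99} Fr\"anzle, M.: Analysis of hybrid systems: an ounce of realism can save an infinity of states. In: CSL (1999)

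\bibitem{GS91} Greengard, L., Strain, J.: The fast Gauss transform. SIAM J. Sci. Stat. Comput. 12 (1991)

\bibitem{GLS93} Gr\"otschel, M., Lov\'asz, L., Schrijver, A.: Geometric Algorithms and Combinatorial Optimization, 2nd edn. Springer (1993)

\bibitem{HMSZ25} Henzinger, T.A., Mallik, K., Sadeghi, P., \v{Z}ikeli\'c, \DJ.: Supermartingale certificates for quantitative omega-regular verification and control. In: CAV (2025)

\bibitem{KCG94} Koiran, P., Cosnard, M., Garzon, M.: Computability with low-dimensional dynamical systems. Theor. Comput. Sci. 132 (1994)

\bibitem{KU26} Kura, S., Unno, H.: A hierarchy of supermartingales for $\omega$-regular verification. Proc. ACM Program. Lang. 10 (PLDI) (2026)

\bibitem{LMS19} Lairez, P., Mezzarobba, M., Safey El Din, M.: Computing the volume of compact semi-algebraic sets. In: ISSAC (2019)

\bibitem{MO98} Maass, W., Orponen, P.: On the effect of analog noise in discrete-time analog computations. Neural Comput. 10 (1998)

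\bibitem{MMSS24} Majumdar, R., Mallik, K., Schmuck, A.-K., Soudjani, S.: Symbolic control for stochastic systems via finite parity games. Nonlinear Anal. Hybrid Syst. 51 (2024)

\bibitem{ML23} Meng, Y., Liu, J.: Robustly complete finite-state abstractions for control synthesis of stochastic systems. IEEE Open J. Control Syst. 2 (2023)

\bibitem{Min67} Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\bibitem{Pow11} Powell, W.B.: Approximate Dynamic Programming, 2nd edn. Wiley (2011)

\bibitem{Rog67} Rogers, H.: Theory of Recursive Functions and Effective Computability. McGraw-Hill (1967)

\bibitem{SKC17} Svore\v{n}ov\'a, M., K\v{r}et\'insk\'y, J., Chmel\'ik, M., Chatterjee, K., \v{C}ern\'a, I., Belta, C.: Temporal logic control for stochastic linear systems using abstraction refinement of probabilistic games. Nonlinear Anal. Hybrid Syst. 23 (2017)

\bibitem{TA14} Tkachev, I., Abate, A.: Characterization and computation of infinite-horizon specifications over Markov processes. Theor. Comput. Sci. 515 (2014)

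\bibitem{TMKA17} Tkachev, I., Mereacre, A., Katoen, J.-P., Abate, A.: Quantitative model-checking of controlled discrete-time Markov processes. Inf. Comput. 253 (2017)

\bibitem{Wil91} Williams, D.: Probability with Martingales. Cambridge University Press (1991)

\bibitem{XO26} Xue, B., Ong, C.-H.L.: Converse barrier certificates for set-based stochastic reach-avoid verification. arXiv:2608.30318 (2026)

\end{thebibliography}

\end{document}
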